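\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Learning the closest stabilizer state with the optimal number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agnostic tomography asks for a member of a given family of pure states whose fidelity with an arbitrary unknown state is within $\eps$ of the best possible. We show that, for stabilizer states on $n$ qubits, the optimal number of copies is of order $n/\eps+1/\eps^2$. If the best fidelity is known to be at least $\tau$ and fidelity $\tau-\eps$ is required, the optimal order is $n/\tau+\tau\log^2(1/\tau)/\eps^2$, provided that $2^{2-n}\le\tau\le1/2$ and $\eps\le\tau/8$. Earlier upper bounds were at least quadratic in $n$ or quasi-polynomial in $1/\tau$. For product states and fermionic Gaussian states we obtain the bound $O(D/\eps+\log(1/\eps)/\eps^2)$, where $D$ is the dimension of the family, and show that it is optimal up to the logarithm. The method replaces the best approximation by a partial trace against a quantum register. The register is selected with operator-valued $U$-statistics and then enlarged until it can be measured. We bound the number of copies only, and not the running time.
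\end{abstract}

{\it Keywords and phrases:} agnostic tomography, best rank-one approximation, partial trace, stabilizer states, $U$-statistics

{\it AMS Classification:} 81P50, 62C20, 68Q32

\section{Introduction}

A general state of a many-particle quantum system has exponentially many parameters, and it is therefore usually approximated by a member of a tractable family. Stabilizer states are used for error correction and classical simulation, product states for mean-field theory, and fermionic Gaussian states for electronic structure. Such a model is seldom exactly correct. Given copies of an arbitrary state $\rho$, one would thus like to find a member of the family whose fidelity with $\rho$ is within $\eps$ of the maximum. This task is called \emph{agnostic tomography} (Grewal et al., 2024a; Anshu and Arunachalam, 2024).

Stabilizer states have received the most attention. If $\rho$ belongs to the family, $\Theta(n)$ copies are necessary and sufficient on $n$ qubits (Montanaro, 2017; Chang et al., 2026). Grewal et al.\ (2024b) and Bittel et al.\ (2026) treat states whose best fidelity exceeds a constant threshold. For a general lower bound $\tau$ on this fidelity, Chen et al.\ (2024) reach fidelity $\tau-\eps$ with
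\[
n(1/\tau)^{O(\log(1/\tau))}+O\big((1+\log^2(1/\tau))/\eps^2\big)
\]
copies, and they prove that $\Omega(n/\tau)$ copies are needed. Classical shadows (Huang et al., 2020) and a union bound give $O(n^2/\eps^2)$ copies. Arunachalam et al.\ (2026) obtain polynomial running time when the output need not be a stabilizer state. For product states of $n$ systems of dimension $d$, the time-efficient learner of Bakshi et al.\ (2024) for qubits was improved by Bao et al.\ (2026), who use $\tilde O((nd)^2)2^{\tilde O(1/\eps^8)}$ copies, while shadows and a net give $\tilde O(nd/\eps^2)$. For fermionic Gaussian states on $n$ modes, shadows give $\tilde O(n^2/\eps^2)$, and optimal rates are known when the model is correct (Chen et al., 2026). To our knowledge, the optimal number of copies in the agnostic problem has been open for all three families.

In this paper we determine it for stabilizer states, and up to one logarithm for the other two families. First, we show that for stabilizer states the optimal orders without and with a known bound $\tau$ are
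\[
\frac n\eps+\frac1{\eps^2}\qquad\text{and}\qquad\frac n\tau+\frac{\tau\log^2(1/\tau)}{\eps^2}.
\]
Second, for product and Gaussian states we prove the upper bound $O(D/\eps+\log(1/\eps)/\eps^2)$ and the lower bound $\Omega(D/\eps+1/\eps^2)$, where $D=n(d-1)$ and $D=n(n-1)/2$, respectively. Thus the size of the system never multiplies $\eps^{-2}$, in contrast to classical agnostic classification. Third, all upper bounds follow from one non-asymptotic risk bound, whose assumptions can be checked family by family.

A related idea appears in Bai, Dette and Yuan (2026), who study the separability of space-time covariances. They pair the distance to the best rank-one approximation with a partial trace measure, in which contraction with a test vector replaces the optimization, and they estimate both through $U$-statistics. We use a similar pairing, but our test vector is a quantum register. It has no classical description until the last step, and this is why its selection costs a number of copies independent of $n$.

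Several tools come from other work. The projections defining our partial trace are the many-copy tests for stabilizer states (Gross et al., 2021) and product states (Harrow and Montanaro, 2013; Bao et al., 2026). Related projections and spectral estimates underlie the Gaussianity tests of Bri\"et et al.\ (2026), Iyer et al.\ (2026) and Yaghubi Rad et al.\ (2026). Our selection step combines exponential weights (Cesa-Bianchi and Lugosi, 2006) with the measurement of Beigi and Tomamichel (2024). The enlargement step resembles purification by symmetrization (Barenco et al., 1997), and the final measurement follows Hayashi (1998).

Section~\ref{sec2} defines the two measures and the estimator. Section~\ref{sec3} states the assumptions and the risk bound, which is applied to the three families in Section~\ref{sec4}. The lower bounds are given in Section~\ref{sec5}. The Appendix contains the proofs.

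\section{Two measures for the quality of an approximation}\label{sec2}

Let $\cH$ be a finite-dimensional Hilbert space, $\rho$ an unknown density matrix on $\cH$, and $\cC$ a compact family of unit vectors, considered up to phase. We write $\lesssim$ for an inequality up to an absolute constant.

\subsection{The best approximation}

Define
\begin{equation}
f(\phi)=\langle\phi,\rho\phi\rangle,\qquad F=\max_{\phi\in\cC}f(\phi).
\end{equation}
The deviation $1-F$ vanishes exactly when $\rho=\phi\phi^*$ for some $\phi\in\cC$. An \emph{estimator} based on $N$ copies is a measurement of $\rho^{\otimes N}$ with outcome $\hat\phi\in\cC$.

Let $N^*(\eps)$ be the smallest $N$ for which some estimator satisfies $\Pp(f(\hat\phi)\ge F-\eps)\ge2/3$ for all $\rho$. Let $N^*(\tau,\eps)$ be the smallest $N$ for which some estimator satisfies $\Pp(f(\hat\phi)\ge\tau-\eps)\ge2/3$ for all $\rho$ with $F\ge\tau$. The second formulation is that of Chen et al.\ (2024).

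\subsection{A partial trace against a register}

Let $P_t$ be the orthogonal projection onto
\[
V_t=\operatorname{span}\{\phi^{\otimes t}:\phi\in\cC\}\subset\cH^{\otimes t},
\]
with $V_0=\C$. The vectors in $V_t$ are symmetric, and $P_{t+1}\le P_t\otimes I$. A \emph{register} is a pair $(t,\sigma)$, where $\sigma$ is a density matrix supported on $V_t$. Its \emph{score} is
\begin{equation}\label{score}
a(t,\sigma)=\tr(\sigma G_t),\qquad G_t=\tr_{t+1}\big[(I\otimes\rho)P_{t+1}\big],
\end{equation}
where $\tr_{t+1}$ is the partial trace over the last factor. We have $0\le G_t\le P_t$. The score is the probability that the register, together with one fresh copy of $\rho$, passes the test $P_{t+1}$.

\begin{remark}
Let $\cC$ consist of the product vectors of two systems, and let $\rho=\psi\psi^*$, where $\psi$ has a real coefficient matrix $\mathbf C$. Then $1-F$ is the squared Frobenius distance from $\mathbf C$ to its best rank-one approximation. For a test vector $z$ with $\mathbf Cz\ne0$, put $u=\mathbf Cz/\|\mathbf Cz\|$ and $v=\mathbf C^\top u/\|\mathbf C^\top u\|$. Then $1-f(u\otimes v)$ is the partial trace measure of Bai, Dette and Yuan (2026). The register $(u\otimes v)^{\otimes t}$ has score
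\[
(t+1)^{-2}\big\langle\psi,\big((I+tuu^*)\otimes(I+tvv^*)\big)\psi\big\rangle,
\]
which tends to $f(u\otimes v)$ as $t\to\infty$.
\end{remark}

\subsection{Estimation of the best approximation}\label{sec23}

The estimator depends on integers $q,L\ge1$, positive weights $w_t$ with $w_0=1$, and measurements $M_t$ on $V_t$ with outcomes in $\cC$. For $B\subset\{1,\dots,s\}$, let $P_B$ act as $P_{|B|}$ on the copies in $B$ and as the identity on the others. The operator
\begin{equation}
A_s=\sum_{B\subset\{1,\dots,s\}}w_{|B|}P_B\ \ge I
\end{equation}
is a weighted sum of operator-valued $U$-statistics. The following procedure uses at most $q+L$ copies.

\begin{itemize}
\item[(E1)] \emph{Selection.} Draw $s$ uniformly from $\{0,\dots,q-1\}$. Apply to $s$ copies the instrument with outcomes $B$ and operations
\[
\mathcal T_B(Z)=w_{|B|}\int_0^\infty P_B(\lambda+A_s)^{-1}Z(\lambda+A_s)^{-1}P_B\,d\lambda .
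\]
Keep the copies in $B$. They form a register of size $|B|$.
\item[(E2)] \emph{Enlargement.} Repeat the following $L$ times. Add a fresh copy to the register $(t,\sigma)$ and measure $\{P_{t+1},I-P_{t+1}\}$. On the first outcome keep all $t+1$ copies. Otherwise discard the added copy.
\item[(E3)] \emph{Measurement.} If the final register has size $t$, apply $M_t$ and return its outcome $\hat\phi$.
\end{itemize}

The map $\sum_B\mathcal T_B$ preserves the trace because $\int_0^\infty A_s(\lambda+A_s)^{-2}d\lambda=I$. After a failure in (E2) the register is still supported on $V_t$, because $P_{t+1}$ commutes with $P_t\otimes I$.

\section{Properties of the estimator}\label{sec3}

\subsection{Technical assumptions}

For $t\ge1$, let $S_t$ exchange the last two factors of $\cH^{\otimes(t+1)}$, and put
\begin{equation}\label{R}
R_t=(P_t\otimes I)S_t(P_t\otimes I)-P_{t+1}.
\end{equation}
This operator is Hermitian and has norm at most one. It vanishes on $V_{t+1}$ and on the orthogonal complement of $V_t\otimes\cH$.

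\begin{assumption}\label{as1}
There is a summable sequence $(\theta_t)_{t\ge1}$ for which one of the following conditions holds.
\begin{itemize}
\item[(S1)] $\|R_t\|\le\theta_t$ for all $t$.
\item[(S2)] $R_t\le\theta_t(P_t\otimes I)$ and $\theta_t\ge t^{-2}$ for all $t$.
\end{itemize}
\end{assumption}

We write $\delta_t=\sum_{s>t}\theta_s$. For product and Gaussian states, $R_t$ has eigenvalues of order $1/t$, which are not summable. They are negative, however, and (S2) involves only the positive eigenvalues, which are of second order.

Under (S2) we precede the procedure by the random purification channel of Lemma~\ref{purif}. It turns the copies of $\rho$ into copies of a purification $\psi\in\cH\otimes\cK$. In (E1), (E2) and \eqref{score} we then replace $\rho$ by $\psi\psi^*$ and $P_t$ by $P_t\otimes Q_t$, where $Q_t$ projects onto the symmetric subspace of $\cK^{\otimes t}$. The measurement $M_t$ acts on $\cH^{\otimes t}$ only, and $f$ and $F$ keep their meaning.

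\begin{assumption}\label{as2}
There is a non-increasing sequence $\gamma_t\to0$ in $[0,1]$ such that
\[
\int M_t(d\phi)\otimes\phi\phi^*\ \ge\ (1-\gamma_t)P_{t+1}\qquad(t\ge0).
\]
\end{assumption}

In our applications the size of the system enters through $\gamma_t$ only.

\subsection{Risk bounds}

Let $(t_l,\sigma_l)$ be the register after $l$ rounds of (E2), conditional on all outcomes so far, and let $a_l$ be its score. The first result says that a score cannot be much larger than $F$, and that enlargement almost preserves it.

\begin{proposition}\label{prop31}
Let Assumptions \ref{as1} and \ref{as2} hold. Every register satisfies $a(t,\sigma)\le F+\delta_t$. Moreover, $Y_l=F+2\delta_{t_l}-a_l$, $0\le l\le L$, is a supermartingale.
\end{proposition}

Given $\tau\in(0,1]$ and $\eta\in(0,1/2]$, put
\begin{equation}
\omega_t=\frac{\tau}{\tau+2\delta_t},\qquad
\Lambda(j)=\sum_{t=0}^{j-1}\log\frac1{\omega_t},\qquad
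w_j=\eta^je^{-\Lambda(j)}.
\end{equation}
Let $J$ be the smallest positive integer with $\Lambda(J)\le\eta J$, which exists since $\delta_t\to0$. Let $m\ge0$ be the smallest integer with $\gamma_m\le\eta$. We choose
\begin{equation}\label{tuning}
q=\Big\lceil\frac J{\eta\tau}\Big\rceil,\qquad
L=\Big\lceil\frac{4(m+\log(1/\eta))}{\tau}\Big\rceil,\qquad
N(\tau,\eta)=q+L.
\end{equation}

\begin{theorem}\label{thm31}
Let Assumptions \ref{as1} and \ref{as2} hold. If $F\ge\tau$, the estimator of Section~\ref{sec23} with these parameters satisfies
\[
\E f(\hat\phi)\ge(1-16\eta)F .
\]
\end{theorem}

A lower bound on $F$ is usually not available. The next result obtains one from the data.

\begin{theorem}\label{thm32}
Let Assumptions \ref{as1} and \ref{as2} hold, let $0<\eps\le1/2$, and put $K=\lceil\log_2(1/\eps)\rceil$. Then
\[
N^*(\eps)\le\sum_{k=1}^KN\Big(2^{-k},\frac1{320}\Big)+K\Big\lceil\frac{200}\eps\Big\rceil+\max_{1\le k\le K}N\Big(2^{-k-3},\frac{2^k\eps}{320}\Big).
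\]
\end{theorem}

\section{Statistical applications}\label{sec4}

\subsection{Stabilizer states}

Let $\cH=(\C^2)^{\otimes n}$, and let $\cC$ be the orbit of $|0^n\rangle$ under the Clifford group.

\begin{proposition}\label{prop41}
Stabilizer states satisfy (S1) with $\theta_t=2^{3-t/2}$. For suitable $M_t$ they satisfy Assumption~\ref{as2} with $\gamma_t=\min\{1,2^{3n+2-t/2}\}$.
\end{proposition}

\begin{theorem}\label{thm41}
For stabilizer states on $n\ge1$ qubits,
\begin{align*}
N^*(\eps)&\lesssim\frac n\eps+\frac1{\eps^2}&&(0<\eps\le1/2),\\
N^*(\tau,\eps)&\lesssim\frac n\tau+\frac{\tau\log^2(2/\tau)}{\eps^2}&&(0<\eps\le\tau\le1).
\end{align*}
\end{theorem}

\begin{remark}
If $\tau=1/n$ and $\eps=\tau/10$, the theorem gives $O(n^2)$ copies. The bounds quoted in the introduction are $n^{O(\log n)}$ and $O(n^4)$. On the other hand, our measurements act jointly on many copies. The question of Chen et al.\ (2024) whether this regime admits polynomial running time is not addressed here.
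\end{remark}

\subsection{Product states and fermionic Gaussian states}\label{sec42}

The \emph{product states} are the unit vectors $\phi_1\otimes\dots\otimes\phi_n$ in $\cH=\C^{d_1}\otimes\dots\otimes\C^{d_n}$, where $d_i\ge2$. For this family let $D=\sum_i(d_i-1)$.

The even \emph{fermionic Gaussian states} on $n\ge2$ modes lie in the exterior algebra $\cH=\bigwedge\C^n$. They are the unit vectors proportional to $\exp(\sum_{i<j}z_{ij}\,e_i\wedge e_j)$, $z_{ij}\in\C$, together with their limits. For this family let $D=n(n-1)/2$.

\begin{proposition}\label{prop42}
Both families satisfy (S2) with $\theta_t=3/(t(t+1))$. For suitable $M_t$ they satisfy Assumption~\ref{as2} with $\gamma_t=\min\{1,D/(t+1)\}$.
\end{proposition}

\begin{theorem}\label{thm42}
For both families and $0<\eps\le1/2$,
\[
N^*(\eps)\lesssim\frac D\eps+\frac{\log(1/\eps)}{\eps^2}.
\]
\end{theorem}

\begin{remark}
The odd Gaussian states are the image of the even ones under a unitary map. To cover both parities, run the estimator a constant number of times for each, and compare the candidates on $O(\eps^{-2})$ further copies.
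\end{remark}

\section{Optimality of the rates}\label{sec5}

The first result shows that both bounds in Theorem~\ref{thm41} are sharp. The term $n/\tau$ is due to Chen et al.\ (2024). We derive both terms from one construction.

\begin{theorem}\label{thm51}
For stabilizer states on $n\ge1$ qubits and $0<\eps\le1/16$, we have $N^*(\eps)\gtrsim n/\eps+1/\eps^2$. If $2^{2-n}\le\tau\le1/2$ and $0<\eps\le\tau/8$, then
\[
N^*(\tau,\eps)\gtrsim\frac n\tau+\frac{\tau\log^2(2/\tau)}{\eps^2}.
\]
\end{theorem}

\begin{theorem}\label{thm52}
For the families of Section~\ref{sec42} and $0<\eps\le1/16$, we have $N^*(\eps)\gtrsim D/\eps+1/\eps^2$.
\end{theorem}

\begin{remark}
The term $D/\eps$ is needed even when the model is correct. Hence, for $D\ge\eps^{-1}\log(1/\eps)$, Theorem~\ref{thm42} is sharp and misspecification costs only a constant factor. For smaller $D$ we do not know whether its logarithm can be removed.
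\end{remark}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anshu, A. and Arunachalam, S. (2024). A survey on the complexity of learning quantum states. \emph{Nat. Rev. Phys.} 6, 59--69.

Arunachalam, S., Dutt, A., Grewal, S. and Gupte, A. (2026). Marton's conjecture in polynomial time. arXiv:2609.20771.

Bai, L., Dette, H. and Yuan, Z. (2026). Validating spatial-temporal separability for stationary processes. arXiv:2603.26369.

Bakshi, A., Bostanci, J., Kretschmer, W., Landau, Z., Li, J., Liu, A., O'Donnell, R. and Tang, E. (2024). Learning the closest product state. arXiv:2411.04283.

Bao, Z., Helsen, J. and Nguyen, T. (2026). Fully tolerant product state testing and closest product state learning. arXiv:2610.01979.

Barenco, A., Berthiaume, A., Deutsch, D., Ekert, A., Jozsa, R. and Macchiavello, C. (1997). Stabilization of quantum computations by symmetrization. \emph{SIAM J. Comput.} 26, 1541--1557.

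Beigi, S. and Tomamichel, M. (2024). Lower bounds on error exponents via a new quantum decoder. \emph{IEEE Trans. Inform. Theory} 70.

Bittel, L., Eisert, J., Gong, W., Mele, A. A. and Schatzki, L. (2026). Adaptivity is all you need: Optimal stabilizer learning using just single-copy measurements. arXiv:2610.02031.

Bri\"et, J., Castro-Silva, D., Walter, M. and Witteveen, F. (2026). Testing bosonic and fermionic Gaussian states with a constant number of copies. arXiv:2610.06794.

Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

Chang, R., Caro, M. C., Larocca, M. and West, M. (2026). Sample-optimal learning of stabilizer states. arXiv:2609.10974.

Chen, Senrui, Fanizza, M., Girardi, F., Lami, L., Mele, F. A., Walter, M. and Witteveen, F. (2026). Optimal tomography of bosonic and fermionic Gaussian states. arXiv:2607.11847.

Chen, Sitan, Gong, W., Ye, Q. and Zhang, Z. (2024). Stabilizer bootstrapping: A recipe for efficient agnostic tomography and magic estimation. arXiv:2408.06967.

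Dehaene, J. and De Moor, B. (2003). Clifford group, stabilizer states, and linear and quadratic operations over GF(2). \emph{Phys. Rev. A} 68, 042318.

Girardi, F., Mele, F. A. and Lami, L. (2025). Random purification channel made simple. Preprint.

Grewal, S., Iyer, V., Kretschmer, W. and Liang, D. (2024a). Agnostic tomography of stabilizer product states. Preprint.

Grewal, S., Iyer, V., Kretschmer, W. and Liang, D. (2024b). Improved stabilizer estimation via Bell difference sampling. \emph{Proc. STOC 2024}.

Groemer, H. (1996). \emph{Geometric Applications of Fourier Series and Spherical Harmonics}. Cambridge University Press.

Gross, D., Nezami, S. and Walter, M. (2021). Schur--Weyl duality for the Clifford group with applications. \emph{Comm. Math. Phys.} 385, 1325--1393.

Harrow, A. W. (2013). The church of the symmetric subspace. arXiv:1308.6595.

Harrow, A. W. and Montanaro, A. (2013). Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{J. ACM} 60, article 3.

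Hayashi, M. (1998). Asymptotic estimation theory for a finite-dimensional pure state model. \emph{J. Phys. A} 31, 4633--4655.

Howe, R. (1989). Remarks on classical invariant theory. \emph{Trans. Amer. Math. Soc.} 313, 539--570.

Huang, H.-Y., Kueng, R. and Preskill, J. (2020). Predicting many properties of a quantum system from very few measurements. \emph{Nat. Phys.} 16, 1050--1057.

Iyer, V., O'Gorman, B., Parekh, O., Thompson, K. and Zhao, A. (2026). Optimal testing of fermionic and bosonic Gaussian states. arXiv:2609.39113.

Montanaro, A. (2017). Learning stabilizer states by Bell sampling. arXiv:1707.04012.

Tang, E., Wright, J. and Zhandry, M. (2025). Conjugate queries can help. Preprint.

Yaghubi Rad, M., Puig, R., Hassanandani, S., Coffman, L., Eisert, J., Bravo-Prieto, C. and Mele, A. A. (2026). Testing quantum Gaussianity with constant sample complexity. arXiv:2609.40270.
\par}

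\section*{Appendix}

Appendix~\ref{seca} proves Proposition~\ref{prop31} and the theorems. Appendix~\ref{secb} verifies the assumptions for the three families. Two known lemmas are recalled, with proofs, in Appendix~\ref{secc}.

\appendix
\section{Proofs of main results}\label{seca}

\subsection{A preliminary reduction}\label{seca1}

Besides the symmetry of the ranges of the $P_t$ and the inequality $P_{t+1}\le P_t\otimes I$, the proofs of Proposition~\ref{prop31} and Theorem~\ref{thm31} use only three properties.
\begin{itemize}
\item[(P1)] There is a unit vector $\phi_*$ with $\langle\phi_*,\rho\phi_*\rangle=F$ and $P_t\phi_*^{\otimes t}=\phi_*^{\otimes t}$ for all $t$.
\item[(P2)] Either $\|R_t\|\le\theta_t$ for all $t$, or $\rho$ is pure and $R_t\le\theta_t(P_t\otimes I)$ for all $t$.
\item[(P3)] If $M_t$ is applied to a register $(t,\sigma)$, then $F\ge\E f(\hat\phi)\ge(1-\gamma_t)a(t,\sigma)$.
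\end{itemize}
Under (S1), the first two are immediate. The third follows by taking the trace of the inequality in Assumption~\ref{as2} against $\sigma\otimes\rho$.

Under (S2) we condition on the purification $\psi$ and check the properties for $\psi\psi^*$ and $P_t\otimes Q_t$. If $\phi$ maximizes $f$, then (P1) holds for $\phi\otimes y$, where $y$ is a unit vector along $(\phi^*\otimes I)\psi$. Property (P3) follows as before, since $P_{t+1}\otimes Q_{t+1}\le P_{t+1}\otimes I$.

For (P2), put $Q'=Q_t\otimes I-Q_{t+1}$. Sorting the permutations of $t+1$ factors according to whether they fix the last one gives $(t+1)Q_{t+1}=(Q_t\otimes I)(I+tS_t)(Q_t\otimes I)$. Equivalently,
\begin{equation}\label{sym}
(Q_t\otimes I)S_t(Q_t\otimes I)=Q_{t+1}-t^{-1}Q'.
\end{equation}
The same identity on $\cH$, compressed to $V_t\otimes\cH$, shows that $P_{t+1}+R_t\ge-t^{-1}(P_t\otimes I)$. After purification, the operator \eqref{R} therefore becomes
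\[
R_t\otimes Q_{t+1}-t^{-1}(P_{t+1}+R_t)\otimes Q'\ \le\ (P_t\otimes I)\otimes(\theta_tQ_{t+1}+t^{-2}Q').
\]
Since $\theta_t\ge t^{-2}$, this proves (P2). In the next two subsections, $\rho$ and $P_t$ denote the purified objects when (S2) is used.

\subsection{Proof of Proposition~\ref{prop31}}

Fix a register $(t,\sigma)$ with score $a$. On $t+2$ factors put
\[
\Omega=\sigma\otimes\rho\otimes\rho,\qquad S=S_{t+1},\qquad\Pi=P_{t+1}\otimes I,\qquad\Pi'=S\Pi S .
\]
Then $S$ commutes with $\Omega$, and $\tr(\Omega\Pi)=\tr(\Omega\Pi')=a$. Both $\Pi$ and $\Pi'$ dominate $P_{t+2}$.

\medskip\noindent\textbf{Step 1} (A second-moment inequality). We claim that
\begin{equation}\label{key}
\tr(\sigma G_t^2)=\tr(\Omega\Pi'\Pi)\le\tr(\Omega P_{t+2})+\theta_{t+1}a .
\end{equation}
The equality holds because $\Pi$ and $\Pi'$ involve different fresh copies, which can be traced out separately. By \eqref{R} and $SP_{t+2}=P_{t+2}$,
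\[
\Pi'\Pi=S(\Pi S\Pi)=P_{t+2}+SR_{t+1}.
\]
In the second case of (P2) we have $\Omega S=\Omega$, so that $\tr(\Omega SR_{t+1})\le\theta_{t+1}\tr(\Omega\Pi)=\theta_{t+1}a$. In the first case, $R_{t+1}=\Pi R_{t+1}\Pi$ and the Cauchy--Schwarz inequality for the Frobenius norm $\|\cdot\|_2$ give
\[
|\tr(\Omega SR_{t+1})|\le\theta_{t+1}\|\Pi S\Omega^{1/2}\|_2\,\|\Pi\Omega^{1/2}\|_2=\theta_{t+1}a .
\]
This proves \eqref{key}.

\medskip\noindent\textbf{Step 2} (The largest score). Since $G_{t+1}\le\|G_{t+1}\|P_{t+1}$,
\[
\tr(\Omega P_{t+2})=\tr[(\sigma\otimes\rho)G_{t+1}]\le\|G_{t+1}\|a .
\]
Let $\sigma$ be the projection onto a top eigenvector of $G_t$ in $V_t$. Then \eqref{key} gives $\|G_t\|^2\le(\|G_{t+1}\|+\theta_{t+1})\|G_t\|$, and hence $\|G_t\|\le\|G_{t+1}\|+\theta_{t+1}$. By (P3), $\limsup_{s\to\infty}\|G_s\|\le F$. Iteration yields $\|G_t\|\le F+\delta_t$.

\medskip\noindent\textbf{Step 3} (One round of enlargement). Let $t'$ and $a'$ be the size and the score after one round. Summing over the two outcomes gives
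\[
\E a'=\tr(\Omega P_{t+2})+\tr[\Omega(I-\Pi)\Pi'(I-\Pi)] .
\]
Expand the second term and use $\Pi\Pi'\Pi\ge P_{t+2}$. Together with \eqref{key}, this shows that
\[
\E a'\ge a+2\tr(\Omega P_{t+2})-2\tr(\sigma G_t^2)\ge a-2\theta_{t+1}a .
\]
The size increases with probability $a$, so $\E\delta_{t'}=\delta_t-\theta_{t+1}a$. Thus $\E(2\delta_{t'}-a')\le2\delta_t-a$, which is the supermartingale property. \qed

\subsection{Proof of Theorem~\ref{thm31}}

We study the potential $\Phi_s=\tr(\rho^{\otimes s}\log A_s)$, which satisfies $\Phi_0=0$.

\medskip\noindent\textbf{Step 1} (Upper bound for the potential). We have
\[
A_{s+1}=A_s\otimes I+\sum_{B\subset\{1,\dots,s\}}w_{|B|+1}P_{B\cup\{s+1\}} .
\]
Apply Lemma~\ref{log} and trace out the last copy. With $G_B$ denoting $G_{|B|}$ on the copies in $B$, we obtain
\begin{align*}
\Phi_{s+1}-\Phi_s&\le\sum_Bw_{|B|+1}\int_0^\infty\tr\big[\rho^{\otimes s}(\lambda+A_s)^{-1}G_B(\lambda+A_s)^{-1}\big]d\lambda\\
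&=\eta\sum_B\omega_{|B|}\tr\big[\mathcal T_B(\rho^{\otimes s})G_B\big]
=\eta\,\E[\omega_{t_0}a_0\mid s].
\end{align*}
Here we used $w_{j+1}=\eta\omega_jw_j$ and $G_B=P_BG_BP_B$. Summation over $s<q$ gives
\begin{equation}\label{up}
\Phi_q\le\eta q\,\E[\omega_{t_0}a_0].
\end{equation}

\medskip\noindent\textbf{Step 2} (Lower bound for the potential). Let $Z=\sum_{i=1}^q(\phi_*\phi_*^*)_i$ count the copies found in the state $\phi_*$. Under $\rho^{\otimes q}$ this observable has the distribution $\mathrm{Bin}(q,F)$. By (P1),
\[
A_q\ge\sum_Bw_{|B|}\prod_{i\in B}(\phi_*\phi_*^*)_i=\sum_j\binom Zj\eta^je^{-\Lambda(j)} .
\]
Given $Z$, let $Z'$ have the distribution $\mathrm{Bin}(Z,\eta/(1+\eta))$. The last sum equals $(1+\eta)^Z\,\E[e^{-\Lambda(Z')}\mid Z]$. Operator monotonicity of the logarithm and Jensen's inequality give
\[
\Phi_q\ge qF\log(1+\eta)-\E\Lambda(Z').
\]
Extend $\Lambda$ linearly between the integers. It is then non-decreasing and concave, and $\Lambda(0)=0$. Hence $\E\Lambda(Z')\le\Lambda(\eta qF)$, and $\Lambda(x)/x$ is non-increasing. Since $\eta qF\ge J$, it follows that $\Lambda(\eta qF)\le\eta^2qF$. With $\log(1+\eta)\ge\eta-\eta^2/2$ and \eqref{up}, we conclude that
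\begin{equation}\label{regret}
\E[F-\omega_{t_0}a_0]\le\tfrac32\eta F .
\end{equation}

\medskip\noindent\textbf{Step 3} (The score stays close to $F$). Proposition~\ref{prop31} gives $Y_0\ge\delta_{t_0}$, and $\tau\le F$ gives $\omega_t\le F/(F+2\delta_t)$. Therefore
\[
F-\omega_{t_0}a_0\ge\frac{FY_0}{F+2\delta_{t_0}}\ge\frac{FY_0}{F+2Y_0}\ge\frac13\min\{F,Y_0\}.
\]
The process $\min\{F,Y_l\}$ is a concave non-decreasing function of a supermartingale, and so it is a supermartingale. It dominates $(F-a_l)_+$. By \eqref{regret},
\begin{equation}\label{deficit}
\E(F-a_l)_+\le\tfrac92\eta F\qquad(0\le l\le L).
\end{equation}

\medskip\noindent\textbf{Step 4} (The register becomes large). Let $\mathcal E$ be the event that $\sum_{l<L}a_l\le LF/2$. On $\mathcal E$ we have $\sum_{l<L}(F-a_l)_+\ge LF/2$. Markov's inequality and \eqref{deficit} give $\Pp(\mathcal E)\le9\eta$.

Given the past, $t_{l+1}-t_l$ is a Bernoulli variable with mean $a_l$. Since $1-a(1-e^{-1})\le e^{-a/2}$, the variable
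\[
W=\exp\Big(\frac12\sum_{l<L}a_l-(t_L-t_0)\Big)
\]
has expectation at most one. Outside $\mathcal E$, the inequality $t_L<m$ implies $W\ge e^{LF/4-m}\ge1/\eta$. Hence $\Pp(t_L<m)\le10\eta$. Finally, (P3) and \eqref{deficit} yield
\[
\E f(\hat\phi)\ge(1-\eta)\,\E\big[\min\{a_L,F\}1\{t_L\ge m\}\big]\ge(1-\eta)\big(1-\tfrac92\eta-10\eta\big)F\ge(1-16\eta)F .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm32}}

Put $\tau_k=2^{-k}$ and $r=\lceil200/\eps\rceil$, and note that $\eps/2<\tau_K\le\eps$. For each $k\le K$, run the estimator with parameters $(\tau_k,1/320)$ and call its output $\phi_k$. Measure $\phi_k\phi_k^*$ on $r$ fresh copies, and let $\hat f_k$ be the frequency of success. Let $\hat k$ be the smallest $k$ with $\hat f_k\ge\tau_k/4$. Return the output of a new run with parameters $(\tau_{\hat k}/8,\ \eps/(320\tau_{\hat k}))$. If there is no such $k$, return any element of $\cC$. The number of copies is as stated.

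If $F\le\eps$, every output is acceptable. Otherwise let $k^*\le K$ be the smallest $k\ge1$ with $\tau_k\le F$, so that $F\le2\tau_{k^*}$. By Theorem~\ref{thm31} and Markov's inequality, $f(\phi_{k^*})\ge F/2$ with probability at least $9/10$.

By Chernoff's bounds, the implications
\[
f(\phi_k)\ge\tau_k/2\ \Rightarrow\ \hat f_k\ge\tau_k/4,\qquad
f(\phi_k)\le\tau_k/8\ \Rightarrow\ \hat f_k<\tau_k/4
\]
hold for all $k$, except with probability at most $\sum_ke^{-r\tau_k/24}\le\sum_{i\ge0}e^{-4\cdot2^i}<1/10$. On these two events, $\hat k\le k^*$ and $\tau_{\hat k}/8\le F\le2\tau_{\hat k}$. Theorem~\ref{thm31} then bounds the expected loss $F-f(\hat\phi)$ of the last run by $\eps/10$. The loss thus exceeds $\eps$ with conditional probability at most $1/10$, and the total probability of failure is at most $3/10$. \qed

\subsection{Proofs of Theorems~\ref{thm41} and \ref{thm42}}

For stabilizer states, Proposition~\ref{prop41} gives $\delta_t\le20\cdot2^{-t/2}$. Hence, for every $j$,
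\[
\Lambda(j)\le\sum_{t\ge0}\log\big(1+40\cdot2^{-t/2}/\tau\big)\lesssim\log^2(2/\tau).
\]
Thus $J\lesssim\eta^{-1}\log^2(2/\tau)$. Also $m\lesssim n+\log(1/\eta)$, and \eqref{tuning} yields
\[
N(\tau,\eta)\lesssim\frac n\tau+\frac{\log^2(2/\tau)}{\eta^2\tau}.
\]
Take $\eta=\eps/(48\tau)$. By Theorem~\ref{thm31} and Markov's inequality, $f(\hat\phi)\ge(1-\eps/\tau)F\ge\tau-\eps$ with probability at least $2/3$. This proves the bound for $N^*(\tau,\eps)$.

In Theorem~\ref{thm32}, the first two terms are $\lesssim(n+K^2)/\eps$. The last is $\lesssim n/\eps+\eps^{-2}\max_kk^22^{-k}$. Since $K^2\lesssim1/\eps$, Theorem~\ref{thm41} follows.

For the other two families, $\delta_t=3/(t+1)$. With $b=6/\tau$,
\[
\Lambda(j)\le\int_0^j\log(1+b/x)\,dx\le b\big(1+\log(1+j/b)\big).
\]
Thus $J\lesssim(\eta\tau)^{-1}\log(1/\eta)$. Also $m\le D/\eta$, so that
\[
N(\tau,\eta)\lesssim\frac D{\eta\tau}+\frac{\log(1/\eta)}{(\eta\tau)^2}.
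\]
Inserting this bound in Theorem~\ref{thm32} proves Theorem~\ref{thm42}. \qed

\subsection{Proofs of Theorems~\ref{thm51} and \ref{thm52}}

\textbf{Step 1} (The term $\eps^{-2}$). Each family contains orthogonal vectors $\phi_0,\phi_1$. Let
\[
\rho_\pm=(1/2\pm2\eps)\phi_0\phi_0^*+(1/2\mp2\eps)\phi_1\phi_1^*.
\]
Both states have $F=1/2+2\eps$. Since $\rho_++\rho_-\le I$, no unit vector has fidelity at least $1/2+\eps$ with both. A successful estimator therefore distinguishes two coins with success probabilities $1/2\pm2\eps$, and this requires $N\gtrsim\eps^{-2}$.

\medskip\noindent\textbf{Step 2} (Stabilizer states). Let $2^{2-n}\le\tau\le1/2$ and $\eps\le\tau/8$. For a uniformly random stabilizer state $\phi$ on $k$ qubits, $1\le k\le n-1$, put
\begin{gather*}
\xi_\phi=u\phi\phi^*+(1-u)2^{-k}I,\qquad p=\frac{\tau}{u+(1-u)2^{-k}},\\
\rho_\phi=p\,|0^{n-k}\rangle\langle0^{n-k}|\otimes\xi_\phi+(1-p)\,|1\rangle\langle1|\otimes2^{1-n}I .
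\end{gather*}
We use two choices of parameters.
\begin{itemize}
\item[(i)] $k=n-1$ and $u=1$. Then $p=\tau$.
\item[(ii)] $k=\lfloor\log_2(1/\tau)\rfloor$ and $u=16\eps\le2\tau$. Then $\tau\le2^{-k}<2\tau$, and so $1/4\le p\le1$.
\end{itemize}
In both cases the largest eigenvalue of $\rho_\phi$ is $\tau$, and its eigenvector $\tilde\phi=|0^{n-k}\rangle\otimes\phi$ is a stabilizer state. Hence $F=\tau$. The other eigenvalues are at most $\tau-\min\{pu,\tau/2\}\le\tau-4\eps$. Thus $f(\hat\phi)\ge\tau-\eps$ forces $|\langle\hat\phi,\tilde\phi\rangle|^2\ge3/4$. Distinct stabilizer states have squared overlap at most $1/2$, so a successful estimator identifies $\phi$.

There are $2^k\prod_{i=1}^k(2^i+1)\ge2^{k(k+3)/2}$ choices of $\phi$. By Fano's inequality, the mutual information between $\phi$ and $\hat\phi$ is at least $k(k+3)/3-1\ge k^2/3$ bits. By Holevo's bound it is at most $Np\chi$, where $\chi$ is the relative entropy of $\xi_\phi$ with respect to $2^{-k}I$.

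In case (i), $\chi=k$, which gives $N\ge(n-1)/(3\tau)$. In case (ii),
\[
\chi\le\log_2(2^k\tr\xi_\phi^2)\le\log_2(1+2^ku^2)\lesssim\eps^2/\tau,
\]
which gives $N\gtrsim\tau k^2/\eps^2$. This proves the bound for $N^*(\tau,\eps)$.

If $2^{-n-1}\le\eps\le1/16$, it follows that $N^*(\eps)\ge N^*(8\eps,\eps)\gtrsim n/\eps$. If $\eps<2^{-n-1}$, then $n/\eps\le\eps^{-2}$. Together with Step 1, this proves Theorem~\ref{thm51}.

\medskip\noindent\textbf{Step 3} (Product and Gaussian states). We follow the moment argument in Harrow (2013). Let $\rho=\phi\phi^*$, where $\phi$ has the invariant distribution on $\cC$, and let $\nu_t=\dim V_t$. For an estimator given by a measurement $M$ on $N$ copies, \eqref{schur} below and $P_{N+k}\le P_N\otimes I$ imply
\[
\E|\langle\hat\phi,\phi\rangle|^{2k}=\frac1{\nu_{N+k}}\int\tr\big[\big(M(dv)\otimes(vv^*)^{\otimes k}\big)P_{N+k}\big]\le\frac{\nu_N}{\nu_{N+k}} .
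\]
Take $k=\lfloor1/\eps\rfloor\ge16$. For a successful estimator the left side is at least $\frac23(1-\eps)^k\ge\frac16$. By \eqref{schur}, $\nu_{N+k}/\nu_N\ge1+kD/(N+D)$. Hence $N\ge D(k/5-1)\gtrsim D/\eps$. Together with Step 1, this proves Theorem~\ref{thm52}. \qed

\section{Spectral estimates for the three families}\label{secb}

\begin{lemma}\label{group}
Let $\Gamma$ be a compact group of $(t+1)\times(t+1)$ matrices, over $\mathbb R$ or $\mathbb F_2$, which contains the transposition $\pi$ of the last two coordinates and acts unitarily on $\cH^{\otimes(t+1)}$. Suppose that
\begin{itemize}
\item[(a)] the vectors fixed by $\Gamma$ form $V_{t+1}$;
\item[(b)] the vectors fixed by $\{g\in\Gamma:ge_{t+1}=e_{t+1}\}$ form $V_t\otimes\cH$;
\item[(c)] $\pi$ acts as $S_t$ on $V_t\otimes\cH$.
\end{itemize}
For Haar distributed $g$, let $(x,y)=(ge_{t+1},ge_t)$, and define $Th(x)=\E[h(y)\mid x]$. If the spectrum of $T$ on functions with mean zero lies in $[\alpha,\beta]$, where $\alpha\le0\le\beta$, then $\alpha(P_t\otimes I)\le R_t\le\beta(P_t\otimes I)$.
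\end{lemma}

\begin{proof}
The pair $(x,y)$ is exchangeable, so $T$ is self-adjoint. It suffices to consider a unit vector $v\in V_t\otimes\cH$ orthogonal to $V_{t+1}$. The vector-valued function $h(ge_{t+1})=gv$ is well defined by (b), and it has mean zero by (a). By (c), $h(y)=gS_tv$. Hence
\[
\langle v,R_tv\rangle=\langle v,S_tv\rangle=\E\langle h(x),h(y)\rangle .
\]
Apply the spectral bounds to each coordinate of $h$, and use $\|h(x)\|=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop41}}

Write $|x|$ for the Hamming weight of $x\in\mathbb F_2^t$ and $\one$ for the all-ones vector. Let $O_t$ be the group of linear maps of $\mathbb F_2^t$ which preserve $|x|$ modulo $4$. Such a map preserves the dot product modulo $2$. It also fixes $\one$, because $x\cdot\one=x\cdot x$.

The standard basis of $\cH^{\otimes t}$ is indexed by binary $n\times t$ matrices, and $O_t$ permutes it by acting on every row. We use the following result of Gross et al.\ (2021, Theorem 5.6): \emph{for all $n,t\ge1$, the vectors fixed by $O_t$ are exactly the linear combinations of $t$-th tensor powers of stabilizer states.} An element of $O_{t+1}$ which fixes $e_{t+1}$ preserves $e_{t+1}^\perp$, and so it belongs to $O_t$. Thus Lemma~\ref{group} applies with $\Gamma=O_{t+1}$.

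\medskip\noindent\textbf{Step 1} (Orbits). For $t\le6$ we have $\theta_t\ge1$ and (S1) is trivial, so let $t>6$. We claim that the orbit of $e_t$ under $O_t$ is
\[
X_t=\{x\in\mathbb F_2^t:|x|\equiv1\bmod4,\ x\ne\one\}.
\]
The orbit is clearly contained in $X_t$. Given $x\in X_t$, choose $i$ with $x_i=0$ and put $c=x+e_i$. Since $|c|\equiv2\bmod4$, the map $z\mapsto z+(z\cdot c)c$ belongs to $O_t$, and it sends $e_i$ to $x$. As $O_t$ contains the permutations, the claim follows. Averaging over the fourth roots of unity gives
\[
\#X_t\ge2^{t-2}-2^{t/2-1}-1\ge2^{t-3}.
\]

In Lemma~\ref{group}, $x$ is uniform on $X_{t+1}$. Given $x=e_{t+1}$, the vector $y$ is uniform on $X_t\times\{0\}$. By invariance, for every $x$ it is uniform on the set
\[
\{y\in X_{t+1}:x\cdot y=0,\ y\ne x+\one\},
\]
which has $\#X_t$ elements.

\medskip\noindent\textbf{Step 2} (Spectrum). The matrix $(\#X_t)T$ therefore has the entries
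\[
\tfrac12+\tfrac12(-1)^{x\cdot y}-1\{y=x+\one\},\qquad x,y\in X_{t+1}.
\]
The constant term annihilates functions with mean zero. The matrix $((-1)^{x\cdot y})$ is a submatrix of a Hadamard matrix of order $2^{t+1}$, so its norm is at most $2^{(t+1)/2}$. The last term has norm at most one. Lemma~\ref{group} gives
\[
\|R_t\|\le\frac{2^{(t-1)/2}+1}{2^{t-3}}\le2^{3-t/2}.
\]

\medskip\noindent\textbf{Step 3} (Measurement). Up to phase, a stabilizer state has the form $2^{-s/2}\sum_{z\in A}i^{\ell(z)}(-1)^{Q(z)}|z\rangle$, where $A$ is an affine subspace of dimension $s$, and $\ell$ and $Q$ are $\{0,1\}$-valued linear and quadratic forms in coordinates on $A$ (Dehaene and De Moor, 2003). Hence at most $2^{ns+s(s+3)/2}\le2^{3ns}$ stabilizer states have overlap of modulus $2^{-s/2}$ with $|0^n\rangle$. Since the Clifford group is transitive, every $\phi\in\cC$ satisfies
\[
\sum_{\phi'\ne\phi}|\langle\phi,\phi'\rangle|^t\le\sum_{s\ge1}2^{s(3n-t/2)}\le\kappa_t:=2^{3n+1-t/2}\qquad(t\ge6n+4).
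\]
The Gram matrix of the vectors $\phi^{\otimes t}$ thus has its spectrum in $[1-\kappa_t,1+\kappa_t]$, and so
\[
(1-\kappa_t)P_t\le\sum_{\phi\in\cC}(\phi\phi^*)^{\otimes t}\le(1+\kappa_t)P_t .
\]
Take $M_t(\{\phi\})=(\phi\phi^*)^{\otimes t}/(1+\kappa_t)$, and assign the remainder to the outcome $|0^n\rangle$. Assumption~\ref{as2} holds at $t$, because $(1-\kappa_{t+1})/(1+\kappa_t)\ge1-2\kappa_t$. For $t<6n+4$ we have $\gamma_t=1$, and any $M_t$ will do. \qed

\subsection{Proof of Proposition~\ref{prop42}}

\textbf{Step 1} (Product states). Here $V_t$ is the tensor product of the $n$ symmetric subspaces. Apply \eqref{sym} to each of them. The eigenvalues of $R_t$ on the orthogonal complement of $V_{t+1}$ in $V_t\otimes\cH$ are then of the form $(-1/t)^k$ with $1\le k\le n$. They are at most $t^{-2}\le\theta_t$.

\medskip\noindent\textbf{Step 2} (Gaussian states). Identify $\cH^{\otimes t}$ with $\bigwedge(\C^n\otimes\C^t)$ by the wedge product, and let the real orthogonal group $O(t)$ act on $\C^t$. We use the first fundamental theorem of invariant theory for the exterior algebra (Howe, 1989): \emph{the algebra of $O(t)$-invariants is generated by the elements $b_{ij}=\sum_{l=1}^t(e_i\otimes e_l)\wedge(e_j\otimes e_l)$, $i<j$.}

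These elements commute. The $t$-th tensor power of $\exp(\sum z_{ij}e_i\wedge e_j)$ is $\exp(\sum z_{ij}b_{ij})$, and these vectors span all polynomials in the $b_{ij}$. Hence $V_t$ is the space of $O(t)$-invariants. A transposition acts as the exchange of factors, up to a sign which occurs only if both factors are odd. Every factor of $V_t$ is even, so Lemma~\ref{group} applies with $\Gamma=O(t+1)$.

The operator $T$ averages a function on the unit sphere of $\mathbb R^{t+1}$ over the equator orthogonal to $x$. For $t\ge2$, its eigenvalue on spherical harmonics of odd degree is zero, and on those of degree $2k$ it is
\[
(-1)^k\frac{1\cdot3\cdots(2k-1)}{t(t+2)\cdots(t+2k-2)}
\]
(Groemer, 1996, Section 3.4). On functions with mean zero the largest eigenvalue is thus $3/(t(t+2))\le\theta_t$. For $t=1$ we have $\theta_1\ge1$. This proves (S2).

\medskip\noindent\textbf{Step 3} (Measurement). Each family is the orbit of a highest weight vector, under $\prod_iU(d_i)$ and $\mathrm{Spin}(2n)$ respectively. Hence $V_t$ is irreducible. By Weyl's formula its dimension $\nu_t$ equals
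\[
\prod_{i=1}^n\prod_{c=1}^{d_i-1}\Big(1+\frac tc\Big)\qquad\text{and}\qquad\prod_{0\le i<j\le n-1}\Big(1+\frac t{i+j}\Big),
\]
respectively. By Schur's lemma, in both cases
\begin{equation}\label{schur}
\int(\phi\phi^*)^{\otimes t}d\phi=\frac{P_t}{\nu_t},\qquad
\nu_t=\prod_{\alpha=1}^D\Big(1+\frac t{c_\alpha}\Big),\qquad1\le c_\alpha\le D,
\end{equation}
where $d\phi$ is the invariant probability measure. Take $M_t(d\phi)=\nu_t(\phi\phi^*)^{\otimes t}d\phi$. Then $\int M_t(d\phi)\otimes\phi\phi^*=(\nu_t/\nu_{t+1})P_{t+1}$, and
\[
\frac{\nu_t}{\nu_{t+1}}=\prod_{\alpha=1}^D\Big(1-\frac1{t+1+c_\alpha}\Big)\ge1-\frac D{t+1}.
\]
This verifies Assumption~\ref{as2}. \qed

\section{Technical results}\label{secc}

\begin{lemma}\label{log}
If $A$ is positive definite and $X\ge0$, then
\[
0\le\log(A+X)-\log A\le\int_0^\infty(\lambda+A)^{-1}X(\lambda+A)^{-1}d\lambda .
\]
\end{lemma}

\begin{proof}
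Put $U=(\lambda+A)^{-1}$ and $U'=(\lambda+A+X)^{-1}$. The difference of the logarithms is $\int_0^\infty(U-U')d\lambda$, and $0\le U-U'=UXU-UXU'XU\le UXU$.
\end{proof}

The last lemma is due to Tang et al.\ (2025). The proof is that of Girardi et al.\ (2025).

\begin{lemma}\label{purif}
Let $\cK$ be a copy of $\cH$. For every $N$ there is a channel which maps $\rho^{\otimes N}$, for every $\rho$, to $\E(\psi\psi^*)^{\otimes N}$, where $\psi\in\cH\otimes\cK$ is a random purification of $\rho$.
\end{lemma}

\begin{proof}
For a Haar distributed unitary $U$, let $v_U=\sum_ie_i\otimes Ue_i$ and $\Xi=\E(v_Uv_U^*)^{\otimes N}$. The partial trace of $\Xi$ over $\cK^{\otimes N}$ is $I$, so $Z\mapsto\Xi^{1/2}(Z\otimes I)\Xi^{1/2}$ is a channel. For unitary $W$ we have $(W\otimes I)v_U=v_{UW^\top}$, and hence $\Xi$ commutes with $W^{\otimes N}\otimes I$. This is a polynomial identity in $W$, so it holds for all matrices $W$. The image of $\rho^{\otimes N}$ is therefore $\E(\psi\psi^*)^{\otimes N}$ with $\psi=(\rho^{1/2}\otimes I)v_U$.
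\end{proof}

\end{document}
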